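\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Pb{\mathbb P}
\def\E{\mathbb E\,}
\def\bP{\mathbf P}
\def\bY{\mathbf Y}
\def\bj{\boldsymbol j}
\def\cX{\mathcal X}
\def\cW{\mathcal W}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\es{\mathsf e}
\def\indicator{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the upper tail of the number of real roots of large random polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
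A Kostlan-Shub-Smale system of $m$ equations of degree $d$ has $d^m$ complex roots, of which $d^{m/2}$ are real on average. For fixed $d$ and $\sqrt d<\kappa\le d$, we prove that the probability of having at least $\kappa^m$ real roots is $\exp(-m^{\lceil\kappa\rceil+1+o(1)})$ as $m\to\infty$. Thus, the speed of the large deviations jumps each time $\kappa$ crosses an integer. This gives the order of the logarithm of the probability that all roots are real, up to logarithmic factors, and the growth rate of the moments of polynomial order. The proof combines Rice formulas of high order, Gaussian concentration and a quantitative form of Green's hyperplane restriction theorem.\\

AMS subject classification: Primary: 60F10, 60G60. Secondary: 14P05, 65H10
\end{abstract}

\section{Introduction}
The number of complex roots of a generic polynomial system is given by B\'ezout's theorem. The number of real roots has no generic value, and it is natural to study its distribution when the coefficients are random. The reference model is that of Kostlan \cite{kostlan} and Shub and Smale \cite{ss}. In this model the number $N$ of real roots of $m$ equations of degree $d$ in $m$ variables has mean $d^{m/2}$, while its largest possible value is $d^m$.

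Much is known when $m$ is fixed and $d$ tends to infinity. Armentano, Aza\"is, Dalmao and Le\'on found the asymptotic variance \cite{aadl} and later proved a central limit theorem \cite{aadl2}. Higher moments and cumulants, for this and related models, are studied in \cite{al,agls}, and exponential concentration for stationary processes on the line in \cite{bdfz}. Gayet and Welschinger \cite{gw} showed that real curves with nearly maximal topology are exponentially rare. Rarefaction in higher dimension was obtained through approximation by polynomials of lower degree, see Diatta and Lerario \cite{dl}, Breiding, Keneshlou and Lerario \cite{bkl} and Ancona \cite{ancona}.

The opposite regime, with $d$ fixed and $m$ large, is less understood. Here exponentially many roots are governed by polynomially many coefficients, so that $N$ cannot be split into nearly independent local contributions. Aza\"is and Wschebor \cite{aw-pol} and Wschebor \cite{w} studied the variance, and Subag \cite{subag} proved that $N/\E N\to1$ in $L^2$ for arbitrary degrees. For $\kappa>\sqrt d$, these results bound the probability of $\{N\ge\kappa^m\}$ by $e^{-cm}$. We are not aware of a bound of faster speed in the literature, even for the event that all the roots are real.

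In this paper we determine the speed, up to logarithmic factors, on the whole range $\sqrt d<\kappa\le d$. It is $m^{\lceil\kappa\rceil+1}$. The exponent has a simple meaning. By prescribing the Taylor polynomial of order $\ell$ of the system at one point, that is, about $m^{\ell+1}$ coefficients, one creates $\ell^m$ real roots. We show that no mechanism is essentially cheaper, even if one only asks to exceed both $(\ell-1)^m$ and the mean by an exponential factor.

The difficulty is that the roots may accumulate at arbitrarily small scales, possibly along curved sets. We prove that a large set of roots contains one of two configurations. In the first one, many roots are spread in many directions around a subspace. Then the terms of high order behave as a noise, which cannot produce many more than $d^{m/2}$ real roots. In the second one, there are many small clusters in independent positions. Then, near one of the clusters, the terms of high order can be eliminated and B\'ezout's theorem applies with a lower degree.

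Section 2 describes the model and states the results. Section 3 contains the proof of the main theorem.

\section{Main Result}
Fix $d\ge2$. Let $\bP=(P_1,\dots,P_m)$ be given by
\[
P_i(t)=\sum_{|\bj|\le d}a^{(i)}_{\bj}t^{\bj},\qquad t\in\R^m,
\]
in the usual multi-index notation. The system has the Kostlan-Shub-Smale (KSS) distribution when the $a^{(i)}_{\bj}$ are independent centered Gaussian variables with variances $d!/(j_1!\cdots j_m!\,(d-|\bj|)!)$. We write $N$ for its number of real roots.

\begin{theorem}\label{teo}
Let $d\ge2$, $\sqrt d<\kappa\le d$ and $\ell=\lceil\kappa\rceil$. There are $c,C>0$, depending only on $d$ and $\kappa$, such that for $m$ large enough
\[
\exp\big(-Cm^{\ell+1}\log m\big)\le\Pb(N\ge\kappa^m)\le
\exp\Big(-\frac{c\,m^{\ell+1}}{(\log m)^{2\ell+6}}\Big).
\]
\end{theorem}

For quadrics the speed is $m^3$ on the whole range. For cubics it is $m^3$ if $\sqrt3<\kappa\le2$ and $m^4$ if $2<\kappa\le3$. We do not determine the correct power of the logarithm.

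\subsection{Totally real systems and high moments}
Let $D=m\binom{m+d}{d}$ be the number of coefficients of $\bP$.

\begin{theorem}\label{teo:mom}
Let $d\ge2$ be fixed and $m\to\infty$.
\begin{enumerate}
\item The probability that all the complex roots of $\bP$ are real is $\exp(-D^{1+o(1)})$.
\item If $a>0$ is not an integer and $p=m^a$, then
\[
\lim_{m\to\infty}\big(\E N^p\big)^{1/(mp)}=\max\big\{\sqrt d,\ \min\{\lfloor a\rfloor,d\}\big\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The first item is the case $\kappa=d$ of Theorem \ref{teo}. Let $\kappa_*$ be the claimed limit in the second one. If $\kappa_*<\kappa\le d$, then $\lceil\kappa\rceil>a$, so that $\E N^p\le\kappa^{mp}+d^{mp}\Pb(N\ge\kappa^m)\le\kappa^{mp}+1$. Together with $N\le d^m$, this gives the upper bound. Jensen's inequality gives $\E N^p\ge d^{mp/2}$. If $\kappa_*>\sqrt d$, then $\kappa_*$ is an integer smaller than $a$, and Theorem \ref{teo} gives $\E N^p\ge\kappa_*^{mp}e^{-o(mp)}$.
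\end{proof}

\section{Proof}
\subsection{Preliminaries}
From now on $d$ and $\kappa$ are fixed and $m$ is large. The constants $c,C>0$ depend only on $d$ and $\kappa$ and may vary between lines. The symbols $o(\cdot)$ are uniform in all the other data. We put
\[
L=\log m,\qquad \nu=\lfloor m/L^2\rfloor,
\]
and we use repeatedly that $m^{C\nu}=e^{o(m)}$. Matrices and tensors carry the Frobenius norm unless otherwise stated.

Let $H$ be the space of real forms of degree $d$ on $\R^{m+1}$. Forms carry the Bombieri-Weyl norm, which is the norm of the associated symmetric tensor. It is orthogonally invariant and submultiplicative. The homogenization $\bY$ of $\bP$ is a standard Gaussian vector of $H^m$. Let $\cX$ be the set of its roots in the hemisphere $\{x\in S^m:x_0>0\}$, so that $|\cX|=N$. A prime on a map denotes its derivative along the manifold under consideration. A root is \emph{regular} if this derivative is invertible.

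We use the following classical results.

\begin{itemize}
\item[(a)] \emph{General position} \cite[Ch.~III, \S1]{acgh}. A general hyperplane meets an irreducible nondegenerate curve of $\mathbb{CP}^n$ in points any $n$ of which are linearly independent. Apply this to the Veronese image of $\{Y_1=\dots=Y_{m-1}=0\}$. Almost surely all roots are regular, $N\le d^m$, and the evaluations at any $j\le\dim H-m$ distinct points of $\cX$ are linearly independent on $H$.

\item[(b)] \emph{Rice formula} \cite[Ch.~6]{aw}. Let $F$ be a Gaussian element, not necessarily centered, of a finite dimensional space of smooth maps from an $m$-dimensional manifold to $\R^m$. For Borel $\Theta\ge0$,
\[
\E\sum_{\mathbf x}\Theta(F,\mathbf x)=\int
\E\Big[\Theta(F,\mathbf x)\prod_{a=1}^j|\det F'(x_a)|\,\Big|\,F(\mathbf x)=0\Big]\,p_{F(\mathbf x)}(0)\,d\mathbf x .
\]
Here $\mathbf x=(x_1,\dots,x_j)$ ranges over the tuples for which the vector $F(\mathbf x)=(F(x_a))_a$ is nondegenerate, and the sum is over such tuples of regular roots. In finite dimension this is the co-area formula on the incidence manifold, so no further hypothesis on $\Theta$ is needed.

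\item[(c)] \emph{Bihomogeneous B\'ezout bound} \cite{ms}. Consider $n$ equations of degree at most $D_0$ in $n$ unknowns, $u$ of which are distinguished. If the $i$-th equation has degree at most $k_i\ge1$ in the other unknowns, there are at most $(nD_0)^u\prod_ik_i$ regular solutions.

\item[(d)] \emph{Milnor's bound} \cite{milnor}. A subset of $\R^n$ defined by equations of degree at most $D_0$ has at most $D_0(2D_0-1)^{n-1}$ connected components.

\item[(e)] \emph{Gaussian concentration} \cite{ledoux}. Let $G$ be a standard Gaussian vector. If $\Pb(G\in A)\ge1/2$, then $\Pb(\dist(G,A)\ge t)\le e^{-t^2/2}$. If $\Psi$ is $a$-Lipschitz, then $\log\E e^{\Psi(G)}\le\E\Psi(G)+a^2/2$. In particular,
\begin{equation}\label{e:norm}
\Pb(\|\bY\|>m^{d+1})\le\exp(-m^{2d+2}/8).
\end{equation}

\item[(f)] \emph{Freud's inequality} \cite[Th.~1]{ei}. If $G$ is a standard normal variable and $Q$ is a polynomial, then $\E|Q'(G)|\le C\sqrt{\deg Q}\;\E|Q(G)|$.
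\end{itemize}

\subsection{The lower bound}
Let $\eps=m^{-d-2}$ and $q_i(u)=\prod_{a=1}^{\ell}(u_i-a)$ for $u\in\R^m$. The coefficient of $u^{\bj}$ in $\eps^{-\ell}P_i(\eps u)$ is $\eps^{|\bj|-\ell}a^{(i)}_{\bj}$. Consider the event that each of these coefficients is within $m\eps$ of the corresponding coefficient of $q_i$.

There are $O(m^{\ell+1})$ conditions with $|\bj|\le\ell$, each of probability at least $m^{-C}$. The others hold if the corresponding $|a^{(i)}_{\bj}|$ are all at most $m$, which has probability $1-o(1)$. By independence, the event has probability at least $\exp(-Cm^{\ell+1}L)$.

On this event $\eps^{-\ell}P_i(\eps u)=q_i(u)+O(1/m)$ on $[0,d+1]^m$. Take a unit cube centered at a point of $\{1,\dots,\ell\}^m$. On its two faces orthogonal to the $i$-th axis, $q_i$ has opposite signs and modulus at least $2^{-\ell}$. By the Poincar\'e-Miranda theorem, $\bP(\eps\,\cdot)$ vanishes in the interior of the cube. Hence $N\ge\ell^m\ge\kappa^m$.

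\subsection{The upper bound}\label{s:up}
Put $k=\ell-1$, so that $1\le k\le d-1$. Let
\[
\kappa_0=\max\{k,\sqrt d\},\qquad K=m^{k+2}/L^{2k+8},
\]
and fix $\kappa_0<\kappa_1<\kappa_2<\kappa$. We have to prove that $\Pb(N\ge\kappa^m)\le e^{-cK}$. We first define the two configurations mentioned in the Introduction.

Given a subspace $U\subset\R^{m+1}$, write $x=t+y$ with $t\in U$ and $y\in U^\perp$. There is an orthogonal decomposition $H=W_U\oplus V_U$, where $W_U$ is spanned by the monomials of degree at most $k$ in $y$ and $V_U$ by the remaining ones. The elements of $V_U$ vanish on $U$ together with their gradients. If $U\subset U_1$, then $W_U\subset W_{U_1}$.

A finite set $X\subset S^m$ is \emph{$(U,r)$-spread} if $(1-1/L)r\le|y|\le r$ on $X$ and
\[
\frac1{|X|^2}\sum_{x_1,x_2\in X}\Big\langle\frac{y_1}{|y_1|},\frac{y_2}{|y_2|}\Big\rangle^{2k+2}\le\frac{L^3}{\nu^{k+1}}.
\]

\begin{proposition}\label{p:spread}
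Let $1\le\dim U\le2\nu$, $0<r\le1$ and $w\in W_U^m$, and let $v$ be standard Gaussian in $V_U^m$. The probability that $w+v$ has a $(U,r)$-spread set of at least $\kappa_1^m$ regular roots is at most $e^{-cK}$.
\end{proposition}

To linearly independent points $x_1,\dots,x_\nu\in S^m$ we associate the \emph{dual forms} $\lambda_1,\dots,\lambda_\nu$, which satisfy $\lambda_i(x_j)=\delta_{ij}$ and vanish on the orthogonal complement of the span of the points. We also associate the \emph{width}
\[
\varrho=\min_i\|\lambda_i\|^{-1}=\min_i\dist\big(x_i,\spn(x_j:j\ne i)\big).
\]
A \emph{frame} is a tuple $(x_1,\dots,x_{2\nu})$ of distinct points of $S^m$ whose first $\nu$ points are linearly independent. Let $U$ be the span of the whole frame, and let $\lambda_i,\varrho$ refer to its first $\nu$ points. For a constant $B$ and $i\le\nu$, put
\[
\Omega_i=\Big\{x\in S^m:\ \dist(x,U)\le\varrho m^{-B},\ |x-x_i|\le m^{-B},\ \max_j|\lambda_j(x-x_i)|\le m^{-B}\Big\}.
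\]
A frame of points of $\cX$ is \emph{crowded} if $|\cX\cap\Omega_i|\ge\kappa_1^m$ for all $i\le\nu$.

\begin{proposition}\label{p:frame}
There is $B=B(d)\ge1$ such that $\cX$ contains a crowded frame with probability at most $e^{-cK}$.
\end{proposition}

These propositions are proved in Subsections \ref{s:spread} and \ref{s:frame}. We also need a rough bound on the number of scales.

\begin{lemma}\label{l:rough}
Let $M=\exp(m^{d+3})$. Outside an event of probability $e^{-K}$, at most $(4d)^{\nu+1}$ points of $\cX$ lie within distance $M^{-4}$ of any given subspace of dimension $\nu$, simultaneously for all such subspaces.
\end{lemma}
\begin{proof}
By (b), the expected number of roots at which $\bY'$ has a singular value below $1/M$ is at most $e^{CmL}/M$. Suppose that there is no such root and that $\|\bY\|\le m^{d+1}$. By Taylor's formula, $|\bY(x)|\ge|x-x_*|/(2M)$ if $x_*$ is a root and $x\in S^m$ satisfies $|x-x_*|\le2M^{-2}$. Hence the balls of $S^m$ of radius $M^{-2}$ around the roots are disjoint, and $|\bY|\ge M^{-3}/2$ on their boundaries.

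If a root is within $M^{-4}$ of a subspace $U$, its ball meets the set $\{x\in S^m\cap U:|\bY(x)|\le M^{-3}/4\}$, and so it contains a component of this set. We add a slack variable and apply (d).
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $\theta=m^{-B-1}$. The proof has three steps.\medskip

\noindent{\it Step 1:} The exceptional event.
Fix a $(\theta/m)$-net of the ball of radius $2$ of $\R^{m+1}$ with at most $e^{CmL}$ points. Consider $\nu$ linearly independent points with span $U_0$ and width $\varrho_0$. A pair $(U,r)$ is \emph{attached} to them if $U=U_0+\R\zeta_*$, where $\zeta_*$ is the projection of a point of the net on $U_0^\perp$, and $r=\varrho_0(1-1/L)^i$ for an integer $0\le i\le L^3$.

Apply (b) to the $\nu$-tuples of linearly independent roots. For a given tuple and an attached pair, the conditioning and the determinants involve only the component of $\bY$ in $W_U^m$. So Proposition \ref{p:spread} applies given this component. Hence the expected number of tuples for which $\cX$ has a spread subset of at least $\kappa_1^m$ points, relative to an attached pair, is at most
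\[
e^{CmL}e^{-cK}\,\E N^\nu\le e^{CmL}d^{m\nu}e^{-cK}\le e^{-cK/2}.
\]
Assume that there is no such tuple, that the conclusion of Lemma \ref{l:rough} holds and that $N\ge\kappa^m$. By Proposition \ref{p:frame}, it suffices to construct a crowded frame.\medskip

\noindent{\it Step 2:} Clusters.
Let $X\subset\cX$ with $|X|\ge\kappa^m/2$. Choose $x_1,\dots,x_\nu\in X$ maximizing $|x_1\wedge\dots\wedge x_\nu|$, and call $\vol(X)$ this maximum. It is positive by Lemma \ref{l:rough}. Let $U_0,\lambda_i,\varrho_0$ be the span, the dual forms and the width of these points, and let $y(x)$ be the projection of $x$ on $U_0^\perp$. Replacing $x_i$ by $x\in X$ does not increase the volume, so
\[
|\lambda_i(x)|\le1,\qquad|y(x)|\le\varrho_0\qquad(x\in X).
\]
Lemma \ref{l:rough} now gives $\varrho_0\ge M^{-4}$, and therefore
\begin{equation}\label{e:vol}
M^{-4\nu}\le\varrho_0^\nu\le\vol(X)\le1.
\end{equation}

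A \emph{cluster} of $X$ is a subset of at least $\kappa_1^m$ points on which each $\lambda_i$ varies by at most $\theta$ and $y$ varies by at most $4\theta\varrho_0$. We claim that every $A\subset X$ with $|A|\ge\kappa_2^m$ contains a cluster.

We select a ball as in the two-ends reduction of Wolff \cite{wolff}. Choose $\zeta\in U_0^\perp$ and $r\in[\theta\varrho_0,\varrho_0]$ maximizing
\[
r^{-\nu}\,\big|\{x\in A:|y(x)-\zeta|\le r\}\big|,
\]
and let $A_1$ be the corresponding set. Then $|A_1|\ge\theta^\nu|A|$ and $|\zeta|\le2\varrho_0$. If $r\le2\theta\varrho_0$, the pigeonhole principle applied to $(\lambda_i)_i$ gives a cluster, since $(\theta^2/3)^\nu\kappa_2^m\ge\kappa_1^m$.

Suppose that $r>2\theta\varrho_0$. Let $x$ be uniform in $A_1$ and $z=y(x)-\zeta$. For a unit vector $e\in U_0^\perp$, the part of the ball where $\ip ze\ge ar$ lies in a ball of radius $r\sqrt{1-a^2}$. If $0\le a\le1/2$ this radius is admissible, and by maximality this part has probability at most $(1-a^2)^{\nu/2}$. Concentric balls are treated in the same way. Thus
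\[
\Pb(|\ip ze|\ge ar)\le2e^{-\nu a^2/8}\quad(a\ge0),\qquad\Pb(|z|\le3r/4)\le(3/4)^\nu.
\]
Take $\zeta_*$ as in Step 1 with $|\zeta-\varrho_0\zeta_*|\le r/m$. Let $U=U_0+\R\zeta_*$ and let $y_*$ be the projection of $x$ on $U^\perp$. It differs by at most $r/m$ from the projection of $z$. It follows that $r/2\le|y_*|\le\min\{2r,\varrho_0\}$ with probability at least $1/2$, and that $\E\ip{y_*}e^{2k+2}\le Cr^{2k+2}\nu^{-k-1}$ for every unit vector $e$.

This range of $|y_*|$ is covered by at most $3L$ of the shells of the attached pairs. One of these shells contains a proportion at least $1/(6L)$ of $A_1$, and these points form a spread set of more than $\kappa_1^m$ roots. This was excluded in Step 1, so the claim holds.\medskip

\noindent{\it Step 3:} Construction of the frame.
Let $X_0=\cX$ and let $X_{j+1}$ be the union of the clusters of $X_j$. By Step 2, $|X_j|\ge\kappa^m-j\kappa_2^m\ge\kappa^m/2$ for $j\le m^{d+5}$. By \eqref{e:vol}, there is $j\le m^{d+4}$ with $\vol(X_{j+1})\ge\vol(X_j)/2$.

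Keep the notation of Step 2 for $X=X_j$. Let $\bar x_1,\dots,\bar x_\nu\in X_{j+1}$ realize $\vol(X_{j+1})$, with dual forms $\bar\lambda_i$ and width $\varrho$. Put $E_i=\spn(\bar x_n:n\ne i)$. Comparing volumes, we get
\[
\dist(x,E_i)\le2\|\bar\lambda_i\|^{-1},\qquad|\bar\lambda_i(x)|\le2\qquad(x\in X_j).
\]
Since $\dim E_i<\nu$, some combination $\sum_na_nx_n$ with $\max|a_n|=1$ is orthogonal to $E_i$. Its norm is at least $\varrho_0$ and at most $2\nu\|\bar\lambda_i\|^{-1}$. Hence $\varrho_0\le2\nu\varrho$.

Complete $\bar x_1,\dots,\bar x_\nu$ to a frame of roots containing $x_1,\dots,x_\nu$. If $x$ belongs to a cluster of $X_j$ containing $\bar x_i$, then
\[
x-\bar x_i=\sum_n a_nx_n+\eta,\qquad|a_n|\le\theta,\quad|\eta|\le4\theta\varrho_0\le8\nu\theta\varrho.
\]
As $10\nu\theta\le m^{-B}$, this cluster lies in $\Omega_i$. So the frame is crowded.
\end{proof}

\subsection{Spread sets of roots}\label{s:spread}
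Fix $U$ and $r$ as in Proposition \ref{p:spread}. We rescale by $y=rz$. For $f\in H^m$ put $\tilde f(t+z)=r^{-k-1}f(t+rz)$, and let
\[
\Sigma=\{t+z:\ |t|^2+r^2|z|^2=1,\ |z|\le1\},
\]
with the metric induced by $\R^{m+1}$. Note that $|x|^2\le2$ on $\Sigma$. If $U_1\supset U$, the map $f\mapsto\tilde f$ preserves $W_{U_1}^m$ and $V_{U_1}^m$, and it is a contraction on $V_{U_1}^m$. We denote by $\cW_{U_1}$ the set of polynomial maps $\R^{m+1}\to\R^m$, not necessarily homogeneous, of degree at most $d$ and of degree at most $k$ in the variables of $U_1^\perp$.

\subsubsection{A smoothed number of roots}
Let $\phi$ be the standard normal density on $\R^m$. For an $m\times m$ matrix $A$ put
\[
J(A)=\det\big(A^\top A+(m/L)I\big)^{1/2}\ge|\det A|.
\]
The gradient of $\log J$ is $A(A^\top A+(m/L)I)^{-1}$, so $\log J$ is $\frac12\sqrt L$-Lipschitz. For a polynomial map $F$ and $s>0$ define
\[
Z_s(F)=\int_\Sigma\cI(x)\,dx,\qquad\cI(x)=\phi\big(F(x)/s\big)\,J\big(F'(x)/s\big).
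\]
The next lemma concerns a deterministic signal plus a noise, a setting studied by Armentano and Wschebor \cite{arw}. We need a bound which does not depend on the size of the signal.

\begin{lemma}\label{l:mean}
Let $U_1\supset U$ with $\dim U_1\le(k+4)\nu$, $w\in\cW_{U_1}$ and $s\ge1/L$. If $v$ is standard Gaussian in $V_{U_1}^m$, then
\[
\E Z_s(w+\tilde v)\le e^{o(m)}\kappa_0^m.
\]
Moreover, $Z_s(F)\le e^{o(m)}d^m$ for every $F$ of degree at most $d$.
\end{lemma}
\begin{proof}
Let $u=\dim U_1$ and write $x=b+\rho\omega$ with $b\in U_1$, $\rho>0$ and $\omega$ in the unit sphere $S$ of $U_1^\perp$. Up to a null set, $\Sigma$ is a product $\cM\times S$, where $\cM$ is a $u$-dimensional manifold of pairs $(b,\rho)$. Its metric $g_\cM+\rho^2g_S$ is at most $g_0=g_\cM+g_S$. Replacing it by $g_0$ increases the measure $\cI(x)dx$, so we compute with $g_0$.\medskip

\noindent{\it Step 1:} Integration of the noise.
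Each component $\tilde v_i$ has a covariance of the form $\sum_{l\le d}c_l(b_1,b_2)(\rho_1\rho_2)^l\ip{\omega_1}{\omega_2}^l$. Let $\sigma^2\le C$ be its variance at $x$. Then $\partial_\omega\tilde v_i$ is independent of $(\tilde v_i,\partial_\cM\tilde v_i)$, and its coordinates are independent with variance at most $d\sigma^2$. The covariance of $\partial_\cM\tilde v_i$ is bounded by $C$. Put
\[
\bar\sigma^2=s^2+\sigma^2,\qquad a=|w(x)|/\bar\sigma.
\]

The matrix $\partial_\cM\tilde v$ has rank at most $u$, and $s^2m/L\ge1$. So deleting it from $w'+\tilde v'$ changes $J$ by a factor at most $(1+\|\partial_\cM\tilde v\|)^u$. The weight $s^{-m}\phi((w+\tilde v)/s)$ has mean $\bar\sigma^{-m}\phi(w/\bar\sigma)$. Under the law tilted by this weight, $\partial_\cM\tilde v$ is Gaussian, with a smaller covariance and a mean of norm at most $C|w|/\bar\sigma^2\le CLa$. Hence the tilted mean of the above factor is at most $e^{o(m)}(1+a)^u$.

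Let $\es_j$ denote the $j$-th elementary symmetric function of the eigenvalues. Suppose that $\Xi$ has independent centered entries of variance at most $1$. Its distinct minors are orthogonal, and those of order $n$ have second moment at most $n!$. Expanding in minors, we get for $\beta>0$
\begin{align*}
\E\det\big((A+\Xi)^\top(A+\Xi)+\beta I\big)
&\le\sum_j\es_j(A^\top A)\sum_q\beta^q\binom{m-j}q^2(m-j-q)!\\
&\le e^{2\sqrt{m\beta}}\sum_j(m-j)!\,\es_j(A^\top A).
\end{align*}
We apply this with $\beta=m/L$, $A=w'/(\bar\sigma\sqrt d)$ and $\Xi=\partial_\omega\tilde v/(\bar\sigma\sqrt d)$. It gives
\[
\E\cI(x)\le\frac{e^{o(m)}}{(2\pi)^{m/2}}\sum_jd^{\frac{m-j}2}\sqrt{(m-j)!}\;(1+a)^ue^{-a^2/2}\,\bar\sigma^{-j}\,\es_j(w'^\top w')^{1/2}.
\]
Let $\Lambda^2=s^2+|w|^2$. We have $\Lambda^2\le\bar\sigma^2(1+a^2)$, $\bar\sigma\le CLs$, and $(1+a^2)^ne^{-a^2}\le e\,n!$ for $n=j+u+1$. Therefore
\begin{equation}\label{e:Ij}
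\E Z_s(w+\tilde v)\le e^{o(m)}\sum_{j=0}^md^{\frac{m-j}2}I_j,
\quad
I_j=\frac{\sqrt{j!(m-j)!}}{(2\pi)^{m/2}}\int\frac{s\,\es_j(w'^\top w')^{1/2}}{\Lambda^{j+1}}.
\end{equation}

\noindent{\it Step 2:} An auxiliary system.
Consider on $\cM\times S$ the equations
\[
\ip{G_i}{(s,w)}=0\quad(i\le j),\qquad\ip{G_i}{(1,b,\rho)\otimes\rho\omega}=0\quad(j<i\le m),
\]
where the $G_i$ are independent standard Gaussian vectors. Take $(b,\rho)$ and $\rho\omega$ as unknowns, with $(b,\rho)$ distinguished, and add the two quadratic equations which define the manifold. By (c) there are at most $e^{o(m)}k^j$ regular roots.

We now compute the mean number of roots by (b), after normalizing each equation to unit variance. The first $j$ gradients have covariance
\[
Q=\Lambda^{-2}\,w'^\top(I-ww^\top/\Lambda^2)\,w',\qquad\text{with}\qquad\es_j(Q)\ge s^2\Lambda^{-2j-2}\es_j(w'^\top w').
\]
The other gradients have a covariance $g_1$ with $g_S+g_\cM/9\le g_1\le g_0$, because $|b|^2+\rho^2\le2$. Passing from $g_0$ to $g_1$ increases $\es_j(Q)$ and divides the volume element by at most $3^u$.

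Let $D_n$ be the mean absolute determinant of a standard Gaussian matrix of order $n$. It is a product of means of chi variables, whence $D_n^2\ge n!/(n+1)$. In a $g_1$-orthonormal basis which diagonalizes $Q$, the mean absolute determinant of the $m$ gradients is
\[
D_{m-j}\,\E\det(GQG^\top)^{1/2}\ge D_{m-j}D_j\,\es_j(Q)^{1/2}.
\]
Here $G$ is a standard Gaussian $j\times m$ matrix, and we used the Cauchy-Binet formula and the convexity of the Euclidean norm. So the mean number of roots is at least $e^{-o(m)}I_j$, and $I_j\le e^{o(m)}k^j$. With \eqref{e:Ij}, this proves the first assertion. The same proof with $d$ in place of $k$ and $v=0$ gives the second one.
\end{proof}

\subsubsection{Tail of the smoothed number of roots}
Put $K_j=m^{j+4/3}$ for $0\le j\le k$, and $K_{k+1}=m^{k+2}/L^{k+6}$.

\begin{lemma}\label{l:tail}
For $0\le j\le k+1$ there is $\eps_j=\eps_j(m)\to0$ with the following property. Let $U_1\supset U$ with $\dim U_1\le(k+3-j)\nu$, and let $w,v,s$ be as in Lemma \ref{l:mean}. Then
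\[
\Pb\big(Z_s(w+\tilde v)>e^{\eps_jm}\kappa_0^m\big)\le e^{-K_j}.
\]
\end{lemma}

We argue by induction on $j$. A system in the tail is a typical system plus a perturbation of controlled norm. On a large part of $\Sigma$ this perturbation is close to a polynomial of degree $j-1$, and there are few such polynomials. To find that part of $\Sigma$ we observe the point through Gaussian noise, a device from stochastic localization \cite{eldan,am}.

\begin{proof}
\noindent{\it Step 1:} The case $j=0$.
Let $p=\lceil\sqrt m\rceil$, $n<p$ and $x_1,\dots,x_n\in\Sigma$. Put $U_2=U_1+\spn(x_1,\dots,x_n)$. The values $\cI(x_a)$ depend only on the component of $v$ in $W_{U_2}^m$. Conditioning on this component and applying Lemma \ref{l:mean} to $U_2$, we get
\[
\E\Big[Z_s\prod_{a\le n}\cI(x_a)\Big]\le e^{o(m)}\kappa_0^m\,\E\prod_{a\le n}\cI(x_a).
\]
Integration and iteration give $\E Z_s^p\le(e^{o(m)}\kappa_0^m)^p$. We conclude by Markov's inequality, since $pm/L\ge K_0$.\medskip

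\noindent{\it Step 2:} Reduction to a perturbation.
Let $j\ge1$, and let $\mu$ be the probability measure on $\Sigma$ proportional to $\cI(x)dx$. Its second moment matrix has trace at most $2$. Fix a $(1/m)$-net of the subspaces of dimension $\lceil\sqrt m\rceil$, for the operator norm of the projections, with at most $\exp(Cm^{3/2}L)\le e^{K_j}$ elements. Approximating the span of the leading eigenvectors, we find $E$ in the net such that
\begin{equation}\label{e:flat}
\int\ip xe^2d\mu(x)\le3/\sqrt m\qquad\text{for all unit vectors }e\perp E.
\end{equation}
Fix $E$ and put $U_2=U_1+E$. We condition on the component of $v$ in $W_{U_2}^m$ and include it in $w$. Now $w\in\cW_{U_2}$ and $v$ is standard Gaussian in $V_{U_2}^m$. Let $\mathcal B$ be the set of $v$ for which \eqref{e:flat} holds and $Z_s(w+\tilde v)>e^{\eps_jm}\kappa_0^m$. It suffices to prove that $\Pb(\mathcal B)\le e^{-2K_j}$. Suppose the contrary.

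Let $\mathcal T$ be the set of polynomial maps of degree at most $j-1$ with coefficients in $m^{-C}\mathbb Z\cap[-m^C,m^C]$, for a large $C$. Then $\mathcal T\subset\cW_{U_2}$ and $\log|\mathcal T|=O(m^jL)=o(K_{j-1})$. Put $s_1=s\sqrt{1+1/L}$. By the induction hypothesis, with probability at least $1/2$,
\begin{equation}\label{e:good}
Z_{s_1}(w+T+\tilde v)\le e^{\eps_{j-1}m}\kappa_0^m\qquad\text{for all }T\in\mathcal T.
\end{equation}
By (e), there are $v_1\in\mathcal B$ and $v_0$ satisfying \eqref{e:good} such that $h=\tilde v_1-\tilde v_0\in V_{U_2}^m$ has $\|h\|^2\le4K_j$. From now on $\mu$ is the measure associated with $v_1$.

The free derivatives of $h$ satisfy $\|\nabla^nh\|\le C\|h\|$ on $\Sigma$. If $n\le k$, then $\nabla^nh$ vanishes on $U_2$. Writing $h$ as a symmetric tensor, we see that $\|\nabla^nh(x)\|$ is then at most $C$ times the norm of the contraction of this tensor with the projection of $x$ on $U_2^\perp$. So \eqref{e:flat} gives $\int\|\nabla^nh\|^2d\mu\le C\|h\|^2/\sqrt m$ for $n\le k$. Put $\tau^2=L/m$. Both for $j\le k$ and for $j=k+1$, we obtain
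\begin{equation}\label{e:der}
\sum_{n=j}^d\tau^{2n}\int\|\nabla^nh\|^2d\mu\le Cm/L^5.
\end{equation}

\noindent{\it Step 3:} Approximation of $h$.
Let $G,G_1$ be independent standard Gaussian vectors of $\R^{m+1}$, and let $\eta=x+\tau G$. Denote by $H_n(G)=\mathbb E_{G_1}(G+\mathrm iG_1)^{\otimes n}$ the Hermite tensors. Consider the polynomial in $\vartheta$
\[
A(\vartheta)=\mathbb E_{G_1}\,h\big(\eta+(1-\vartheta)(x-\eta)+\mathrm i\vartheta\tau G_1\big)
=\sum_{n=0}^d\frac{\vartheta^n\tau^n}{n!}\ip{\nabla^nh(x)}{H_n(G)}.
\]
We have $A(0)=h(x)$. Let $T_\eta(x)$ be the value at $\vartheta=0$ of the Taylor polynomial of $A$ of order $j-1$ at $\vartheta=1$. By the first expression, for fixed $\eta$ this is a polynomial in $x$ of degree at most $j-1$. By the second one,
\[
R_\eta(x):=h(x)-T_\eta(x)=\sum_{n=j}^dc_{n,j}\,\tau^n\Big\langle\nabla^nh(x),H_n\Big(\frac{\eta-x}\tau\Big)\Big\rangle,
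\]
for numerical constants $c_{n,j}$.

Let $x$ have law $\mu$ and be independent of $G$. The orthogonality of Hermite polynomials and \eqref{e:der} give
\[
\E|R_\eta(x)|^2+\tau^2\,\E\|\nabla R_\eta(x)\|^2\le Cm/L^5,
\]
where the gradient is taken at fixed $\eta$. Thus, with probability at least $1/2$,
\[
|R_\eta(x)|^2\le m/L^4,\quad\|\nabla R_\eta(x)\|\le m/L^2,\quad|G|\le m,\quad\ip Gx\le1/\tau.
\]
The density of the law of $\eta$ given $x$, with respect to the law of $\tau G$, is $\exp(|x|^2/2\tau^2+\ip Gx/\tau)$. On the above event it is at most $e^{2m/L}$. By Fubini's theorem there is a fixed $\eta$, with $|\eta|\le2m$, for which the two bounds on $R_\eta$ hold on a set $\Sigma_0$ with $\mu(\Sigma_0)\ge\frac12e^{-2m/L}$. The coefficients of $T_\eta$ are polynomially bounded. Rounding them, we get $T\in\mathcal T$ such that $R=h-T$ satisfies the same bounds on $\Sigma_0$ up to a factor $2$.\medskip

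\noindent{\it Step 4:} Comparison.
Let $F_1=w+\tilde v_1$ and $F_0=w+T+\tilde v_0=F_1-R$. On $\Sigma_0$,
\[
\frac{|F_0|^2}{s_1^2}\le\frac{|F_1|^2+L|R|^2}{s^2}\le\frac{|F_1|^2}{s^2}+\frac{2m}L,
\]
\[
\log J(F_0'/s_1)\ge\log J(F_0'/s)-\frac mL\ge\log J(F_1'/s)-\frac{Cm}{\sqrt L}.
\]
Hence $Z_s(F_1)\le e^{Cm/\sqrt L}Z_{s_1}(F_0)$. If we take $\eps_j=\eps_{j-1}+C/\sqrt L$, then \eqref{e:good} contradicts $v_1\in\mathcal B$.
\end{proof}

\subsubsection{Proof of Proposition \ref{p:spread}}
Let $F=\tilde w+\tilde v$ and $p=\lfloor\nu^{k+1}/L^6\rfloor$. Then $mp\sim K=o(K_{k+1})$. Lemma \ref{l:tail} with $j=k+1$ and the second part of Lemma \ref{l:mean} give
\begin{equation}\label{e:moment}
\E Z_s(F)^p\le e^{o(mp)}\kappa_0^{mp}\qquad(s\ge1/L).
\end{equation}

We identify the points of the shell $(1-1/L)r\le|y|\le r$ of $S^m$ with their images in $\Sigma$. Write $\tilde v_i(x)=\sigma(x)\ip{v_i}{\psi_x}$ with $\psi_x$ a unit vector of $V_U$. The covariance of $\tilde v_i$ is
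\[
r^{-2k-2}\sum_{l>k}\binom dl\ip{t_1}{t_2}^{d-l}\ip{y_1}{y_2}^l.
\]
In particular, $r^{2k+2}\sigma(x)^2$ is the probability that a binomial variable with parameters $d$ and $|y|^2$ exceeds $k$. Let $\sigma_*\ge1$ be the value of $\sigma$ for $|y|=r$. On the shell,
\[
(1-1/L)^d\sigma_*\le\sigma(x)\le\sigma_*,\qquad
|\ip{\psi_{x_1}}{\psi_{x_2}}|\le\Big|\Big\langle\frac{y_1}{|y_1|},\frac{y_2}{|y_2|}\Big\rangle\Big|^{k+1}.
\]
Call a $p$-tuple of points of the shell \emph{good} if the Gram matrix $\Gamma$ of the $\psi_{x_a}$ has $\det\Gamma\ge(1-1/L)^p$.\medskip

\noindent{\it Step 1:} A spread set contains many good tuples.
Let $X$ be spread and let $x$ be uniform in $X$. If $\Pi$ is an orthogonal projection of rank at most $2p$, then
\[
\E\|\Pi\psi_x\|^2\le\sqrt{2p}\,\|\E\psi_x\otimes\psi_x\|\le\big(2pL^3\nu^{-k-1}\big)^{1/2}=o(1/L).
\]
Draw $2p$ independent points of $X$. By Markov's inequality, with probability at least $1/2$ there are $p$ of them whose vectors $\psi$ are each at squared distance at least $1-1/L$ from the span of all the others. They form a good tuple. So $X$ contains at least $\frac124^{-p}|X|^p$ good tuples.\medskip

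\noindent{\it Step 2:} The mean number of good tuples of roots.
Fix a good tuple and put $s=\sigma_*/L$. Let $E=\spn(\psi_{x_a})$, and let $\gamma$ be the standard normal density on $E^m$. Write $v=v_\parallel+v_\perp$ with $v_\parallel\in E^m$. The condition $F(\mathbf x)=0$ says that $v_\parallel$ equals a certain vector $v_0$. Let $A_a$ be the value of $F'(x_a)/s$ for $v_\parallel=v_0$; it is a function of $v_\perp$. The density of $F(\mathbf x)$ at $0$ is $\gamma(v_0)(\det\Gamma\prod_a\sigma(x_a)^2)^{-m/2}$. So the integrand in the Rice formula is at most
\begin{equation}\label{e:rice}
e^{o(mp)}\,\gamma(v_0)\,L^{-mp}\,\E\prod_a|\det A_a|.
\end{equation}

We compare this with $\E\prod_a\cI(x_a)$. Fix $v_\perp$ and substitute $v_\parallel=v_0+\xi/L$. If $\xi$ is standard Gaussian in $E^m$, then
\[
\int_{E^m}\gamma(v_\parallel)\prod_a\cI(x_a)\,dv_\parallel
=L^{-mp}\,\mathbb E_\xi\bigg[\frac{\gamma(v_0+\xi/L)}{\gamma(\xi)}\prod_a\phi\Big(\frac{\tilde\xi(x_a)}{\sigma_*}\Big)J(A_a+\Xi_a)\bigg],
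\]
where $\Xi_a=\tilde\xi'(x_a)/\sigma_*$. We bound the last mean from below by the exponential of the mean of the logarithm, using three facts.
\begin{itemize}
\item $\mathbb E_\xi\log\gamma(v_0+\xi/L)=\log\gamma(v_0)-mp/(2L^2)$.
\item $\sum_a\mathbb E_\xi\log\phi(\tilde\xi(x_a)/\sigma_*)\ge\mathbb E_\xi\log\gamma(\xi)$, because $\sigma(x_a)\le\sigma_*$.
\item The rows of $\Xi_a$ are independent and centered, with covariance bounded by $C$. So $\mathbb E_\xi\det(A_a+\Xi_a)=\det A_a$, and by (e)
\[
\mathbb E_\xi\log J(A_a+\Xi_a)\ge\log\mathbb E_\xi J(A_a+\Xi_a)-CL\ge\log|\det A_a|-CL.
\]
\end{itemize}
It follows that \eqref{e:rice} is at most $e^{o(mp)}\E\prod_a\cI(x_a)$. By integration and \eqref{e:moment}, the mean number of good tuples of regular roots is at most $e^{o(mp)}\kappa_0^{mp}$.

By Step 1 and Markov's inequality, the probability in Proposition \ref{p:spread} is at most $e^{o(mp)}(\kappa_0/\kappa_1)^{mp}\le e^{-cK}$.\qed

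\subsection{Crowded frames}\label{s:frame}
\subsubsection{A quantitative restriction theorem}
Without the bound on the norm, the following lemma is a consequence of Green's hyperplane restriction theorem \cite{green}. To obtain the bound we maximize the length of a Pl\"ucker vector, in the spirit of Kempf and Ness \cite{kn}. This plays the role of the Borel invariance of generic initial ideals.

\begin{lemma}\label{l:green}
Let $E$ be a Euclidean space with $\nu<\dim E\le m$. Let $A$ be a space of forms of degree $k$ on $E$, of codimension $q<\binom{\nu+k-1}k$. There are orthonormal coordinates $(u_1,\dots,u_\nu,z)$ on $E$ such that every form $b(z)$ of degree $k$ is the restriction to $\{u=0\}$ of some $a\in A$ with $\|a\|\le m^C\|b\|$.
\end{lemma}
\begin{proof}
We may assume that $q\ge1$. Identify the forms with $\mathrm{Sym}^kE$, and let $\omega\in\bigwedge^q\mathrm{Sym}^kE$ be a Pl\"ucker vector of $A^\perp$. An endomorphism of $E$ of operator norm $n$ acts on this exterior power with operator norm at most $n^{kq}$.

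Let $M>1$. Maximize $\|T\omega\|$ over the endomorphisms $T$ whose $\nu$ largest singular values are at most $M$ and whose other singular values are at most $1$. By the singular value decomposition, the maximum is attained at some $T$ which, in suitable orthonormal coordinates, multiplies $u_1,\dots,u_\nu$ by $M$ and fixes the remaining coordinates $z$. Put $\mathcal L=TA^\perp$.

Let $\mathcal N$ send $z_j$ to $u_i$ and the other coordinates to $0$. Then $(I+t\mathcal N)T=T(I+t\mathcal N/M)$. By maximality,
\[
\|(I+t\mathcal N)T\omega\|\le(1+|t|/M)^{kq}\|T\omega\|\le e\|T\omega\|\qquad\text{for }|t|\le M/(kq).
\]
The vector on the left is a polynomial in $t$ of degree at most $kq$. By Bernstein's inequality, its derivative at $0$ has norm at most $\delta\|T\omega\|$, where $\delta=e(kq)^2/M$. This derivative is the action on $T\omega$ of the derivation $u_i\partial_{z_j}$. Expanding it in an orthonormal basis of $\mathcal L$, we get
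\[
\dist(u_i\partial_{z_j}f,\mathcal L)\le\delta\|f\|\qquad(f\in\mathcal L).
\]
These derivations are bounded. By iteration, $\dist(u^\beta\partial_z^\alpha f,\mathcal L)\le C\delta\|f\|$ whenever $|\alpha|=|\beta|=k$.

Let $f_0$ denote the part of $f$ which involves only $z$. Suppose that a unit vector $f\in\mathcal L$ has $\|f_0\|\ge1/2$. Then one of the constants $\partial_z^\alpha f$ has modulus at least $m^{-k}$, so every monomial $u^\beta$ of degree $k$ is within $Cm^k\delta$ of $\mathcal L$. If $M$ is a large enough power of $m$, this forces $\dim\mathcal L\ge\binom{\nu+k-1}k$, a contradiction.

Hence every $f\in A^\perp$ satisfies $\|f_0\|\le\|T(f-f_0)\|\le M^k\|f-f_0\|$. So the sine of the least angle between $A^\perp$ and the space of forms in $z$ is at least $1/(2M^k)$. That is, the projection on $A$ of any form $b(z)$ has norm at least $\|b\|/(2M^k)$. The adjoint of this projection is the restriction map $a\mapsto a_0$ on $A$, and the lemma follows.
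\end{proof}

\subsubsection{Lowering the degree near a cluster}
For a subspace $V\subset H$ put $\sigma_V(x)=\max\{|g(x)|:g\in V,\ \|g\|\le1\}$. Let $N(f,\Omega)$ be the number of regular roots of $f$ in $\Omega\subset S^m$.

\begin{lemma}\label{l:div}
There is $B=B(d)\ge1$ with the following property. To each frame and each $V\subset H$ of codimension at most $\nu^{k+1}/(3\,k!)$ one can associate measurably an index $i\le\nu$ such that
\[
\E\Big[|Q(f)|\,\indicator_{\{\|f\|\le m^{d+1}\}}\,N\big(f,\Omega_i\cap\{\sigma_V>0\}\big)\Big]\le e^{o(m)}k^m\,\E|Q(f)|.
\]
Here $f$ is standard Gaussian in $V^m$ and $Q$ is any polynomial on $V^m$ of degree at most $m^{d+1}$.
\end{lemma}
\begin{proof}
In this proof the constants $C$ do not depend on $B$. Write $x=t+y$ relative to the span $U$ of the frame.\medskip

\noindent{\it Step 1:} Choice of the index.
Let $\mathcal S$ be the space of forms of degree $k$ in $y$, and let $\chi_j(t)=\ip{x_j}t^{d-k-1}\lambda_j(t)$. Consider the subspace
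\[
\mathcal A=\Big\{(a_1,\dots,a_\nu)\in\mathcal S^\nu:\ \sum_j\chi_j(t)a_j(y)\in V\Big\}.
\]
Its codimension is at most that of $V$. Let $\Pi$ be the projection on $\mathcal A^\perp$, with diagonal blocks $\Pi_{jj}$. We take the least $i$ with $\tr\Pi_{ii}\le\nu^k/(3\,k!)$.

Let $A\subset\mathcal S$ be spanned by the eigenvectors of $\Pi_{ii}$ with eigenvalue at most $1/2$. Its codimension is at most $2\tr\Pi_{ii}<\binom{\nu+k-1}k$. Each $a\in A$ is the $i$-th component of an element of $\mathcal A$ of norm at most $2\|a\|$. Indeed, it suffices to place $(I-\Pi_{ii})^{-1}a$ in the $i$-th block and to project on $\mathcal A$.

Lemma \ref{l:green} now provides coordinates $y=(u,z)$ and, for each $|\alpha|=k$, a form
\[
g_\alpha=\sum_j\chi_j(t)a_{\alpha,j}(y)\in V,\qquad a_{\alpha,i}(0,z)=z^\alpha,\quad\|a_{\alpha,j}\|\le m^C.
\]
In particular $\|g_\alpha\|\le m^C/\varrho$, so that $|g_\alpha|\le m^C\sigma_V/\varrho$.\medskip

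\noindent{\it Step 2:} Division.
Write $g_\alpha|_{u=0}=\sum_\beta M_{\alpha\beta}(t)z^\beta$. On $\Omega_i$ we have $|\chi_j-\delta_{ij}|\le Cm^{-B}$, and so $\|M(t)-I\|\le1/2$ if $B$ is large. The polynomial $\Delta(t)=\det M(t)$ has degree at most $m^C$ and does not vanish on $\Omega_i$. Applying $M(t)^{-1}$ to the vector $(g_\alpha)$, we get
\begin{equation}\label{e:red}
z^\alpha=\sum_\beta b_{\alpha\beta}(t)\,y^\beta+\pi_\alpha(x).
\end{equation}
Here $y^\beta$ runs over the monomials of degree $k$ in $y$ which have degree less than $k$ in $z$, and the $\Delta b_{\alpha\beta}$ are polynomials of degree at most $m^C$. On $\Omega_i$ we have $|b_{\alpha\beta}|\le m^C$ and $|\pi_\alpha|\le m^C\sigma_V/\varrho$.

Let $f\in H^m$ with $\|f\|\le2m^{d+1}$. In each monomial of $f$ of degree greater than $k$ in $z$, replace a factor $z^\alpha$ by means of \eqref{e:red}. The main terms have lower degree in $z$. In the remaining term, $\pi_\alpha$ is multiplied by at least one coordinate of $y$, and $|y|\le\varrho m^{-B}$ on $\Omega_i$. After at most $d$ rounds we obtain
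\[
f=w+R,\qquad|R|\le m^{C-B}\sigma_V\quad\text{on }\Omega_i.
\]
The maps $\Delta^dw$ and $\Delta^dR$ are polynomial of degree at most $m^C$. Their degrees in $z$ are at most $k$ and $d$ respectively.\medskip

\noindent{\it Step 3:} An averaged B\'ezout bound.
The set $\Omega_i\cap\{\sigma_V>0\}$ is covered by the sets
\[
\Omega=\{x\in\Omega_i:\ |g(x)|\ge m^{-d}\sigma_V(x)>0\},
\]
where $g$ runs over an orthonormal basis of $V$. It suffices to treat one of them. Let $\eps=m^{-d-3}$ and $\delta=\eps/m$. Fix $B$ so large that $|R/g|\le\delta$ on $\Omega$. By the area formula,
\[
\int_{[-\eps,\eps]^m}N(f+\xi g,\Omega)\,d\xi=\int_{\Omega\cap\{|f/g|_\infty\le\eps\}}\big|\det\big((w/g)'+(R/g)'\big)\big|\,dx.
\]
Expand the determinant by rows. For $I\subset\{1,\dots,m\}$ we get the Jacobian of the map whose components are $w_n/g$ for $n\in I$ and $R_n/g$ for $n\notin I$. On the domain of integration, this map takes values in a box of volume $(2\eps+2\delta)^{|I|}(2\delta)^{m-|I|}$.

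To count the regular preimages of a point $\xi$, we introduce a new unknown $\vartheta$ and write the equations as
\[
|x|^2=1,\quad\vartheta=g(x),\quad\Delta^d(w_n-\xi_n\vartheta)=0\ \ (n\in I),\quad\Delta^d(R_n-\xi_n\vartheta)=0\ \ (n\notin I).
\]
We distinguish the unknowns $(t,u,\vartheta)$, whose number is at most $3\nu+1$. By (c) there are at most $e^{o(m)}k^{|I|}d^{m-|I|}$ regular solutions. Applying the area formula again and summing over $I$, we find that for $\xi$ uniform in $[-\eps,\eps]^m$
\begin{equation}\label{e:avg}
\mathbb E_\xi N(f+\xi g,\Omega)\le e^{o(m)}\Big(k+\frac{k+d}m\Big)^m=e^{o(m)}k^m.
\end{equation}

\noindent{\it Step 4:} The weight.
Let $\gamma$ be the standard normal density on $V^m$. In the integral which defines the left hand side of the lemma, substitute $f+\xi g$ for $f$ and average over $\xi$. Only the $f$ with $\|f\|\le2m^{d+1}$ contribute, and for these $\gamma(f+\xi g)\le2\gamma(f)$. By \eqref{e:avg}, the contribution of $\Omega$ is at most
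\[
e^{o(m)}k^m\,\E\sup_{|\xi|_\infty\le\eps}|Q(f+\xi g)|.
\]
The shifts $\xi_n$ act along $m$ orthonormal directions of $V^m$. By Taylor's formula and repeated use of (f), the last mean is at most
\[
\sum_{\alpha\in\mathbb N^m}\frac{\big(C\eps m^{(d+1)/2}\big)^{|\alpha|}}{\alpha!}\,\E|Q(f)|\le2\,\E|Q(f)|.\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition \ref{p:frame}}
Let $p=\lfloor\nu^{k+1}/(4\,k!)\rfloor$. For $0\le j\le p$, a \emph{chain} of length $j$ is a sequence of $2\nu+j$ distinct points of $\cX$ of the following kind. It begins with a frame. Each later point lies in $\Omega_i$, where $i$ is the index given by Lemma \ref{l:div} for this frame and for the space $V$ of forms vanishing at all the preceding points. The lemma applies because $2\nu+p\le\nu^{k+1}/(3\,k!)$.

Let $T_j$ be the number of chains of length $j$, and put $n_j=\E[T_j\indicator_{\{\|\bY\|\le m^{d+1}\}}]$. By (a), a root which extends a chain satisfies $\sigma_V>0$. Apply (b) to the chains of length $j<p$, with $\Theta$ equal to the number of extensions times the above indicator. The conditional law of $\bY$ is standard Gaussian in $V^m$, and $Q=\prod_a\det\bY'(x_a)$ is a polynomial of degree at most $m(2\nu+p)\le m^{d+1}$. So Lemma \ref{l:div} gives
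\[
n_{j+1}\le e^{o(m)}k^m\,\E T_j\le e^{o(m)}k^m(n_j+1).
\]
In the last inequality we used $T_j\le d^{m(2\nu+p)}$ and \eqref{e:norm}. Since $n_0\le d^{2m\nu}$ and $\nu=o(p)$, we get $n_p\le e^{o(mp)}k^{mp}$.

On the other hand, if there is a crowded frame, then $T_p\ge(\kappa_1^m-2\nu-p)^p$. By Markov's inequality and \eqref{e:norm}, this has probability at most
\[
e^{o(mp)}(k/\kappa_1)^{mp}+\exp(-m^{2d+2}/8)\le e^{-cK}.
\]
This proves Proposition \ref{p:frame} and completes the proof of Theorem \ref{teo}.\qed

\end{document}
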